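# The travelling salesman problem needs Θ(n log n) binary variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carr and Simonetti gave a mixed-integer formulation of the graphical travelling salesman problem with one binary variable per edge. We give a formulation of linear size with $O(n\log(2|E|/n))$ binary variables and prove that this is optimal. Every formulation of size at most $2^{n^c}$ of the graphical, symmetric or asymmetric problem on the complete graph has $\Omega(n\log n)$ binary variables. If unbounded integer variables are allowed, it has $\Omega(n)$ of them. The best previous lower bound was $\Omega(n/\log n)$ in both cases.

## 1. Introduction

Let $G=(V,E)$ be a connected graph with $n\ge3$ vertices. A *tour* is a vector $x\in\{0,1,2\}^E$ whose multigraph is spanning, connected and has even degrees. Let $\mathrm{GTSP}(G)$ be the convex hull of the tours. Let $\mathrm{TSP}_n$ and $\mathrm{ATSP}_n$ be the convex hulls of the undirected and the directed Hamiltonian cycles on $[n]$. We identify cycles with their incidence vectors.

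A *formulation* of a polytope $P$ with $k$ integer variables consists of a polyhedron $Q$ and affine maps $\sigma,\pi$ such that
$$P=\operatorname{conv}\{\pi(\xi):\xi\in Q,\ \sigma(\xi)\in\mathbb Z^k\}.$$
The points $\xi$ in this set are called *feasible*. The *size* is the number of inequalities describing $Q$. The formulation is *binary* if $\sigma(Q)\subseteq[0,1]^k$. The *extension complexity* $\mathrm{xc}(R)$ of a polyhedron $R$ is the least number of inequalities describing a polyhedron that maps affinely onto $R$.

### Previous results

- Carr and Simonetti [3, Theorem 1] formulate $\mathrm{GTSP}(G)$ with $|E|$ binary variables. See also the journal version with Ravi [2].
- $\mathrm{TSP}_n$ has polynomial-size formulations with $O(n\log n)$ binary variables ([4, Corollary 50], [12]).
- Hildebrand, Weismantel and Zenklusen [7] proved that polynomial-size formulations of $\mathrm{TSP}_n$ need $\Omega(\sqrt{n/\log n})$ integer variables.
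- Cevallos, Weltge and Zenklusen [4] improved this to $\Omega(n/\log n)$, for all sizes up to $2^{cn}$. To my knowledge this is the best known bound, even for binary formulations. They left open whether polynomial size is possible with $o(n\log n)$ integer variables.

### New results

**Theorem 1.** $\mathrm{GTSP}(G)$ has a binary formulation with $O(|E|)$ variables and constraints, and at most $n\log_2(4|E|/n)$ binary variables. It also has a polynomial-size binary formulation with $\lceil\log_2\mathrm{st}(G)\rceil<|E|$ binary variables, where $\mathrm{st}(G)$ is the number of spanning trees.

The main result is the matching lower bound.

**Theorem 2.** There is $c>0$ such that, for all large $n$, every formulation of $\mathrm{GTSP}(K_n)$, $\mathrm{TSP}_n$ or $\mathrm{ATSP}_n$ of size at most $2^{n^c}$ satisfies the following.

(a) The map $\sigma$ takes at least $n^{cn}$ values on feasible points. In particular, a binary formulation has $k\ge cn\log_2 n$.

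(b) With no restriction on the integer variables, $k\ge cn$.

Moreover, if $d$ is large and $G$ consists of $b$ copies of $K_d$ glued at one vertex, then every binary formulation of $\mathrm{GTSP}(G)$ of size at most $2^{d^c}$ has $k\ge c\,bd\log_2d$.

So for all three polytopes the least number of binary variables in a polynomial-size formulation is $\Theta(n\log n)$. This answers the question of [4] for binary variables. The bound $n\log_2(4|E|/n)$ is also optimal, up to a constant factor, for every average degree above a fixed power of $\log n$. For unbounded integer variables, the gap between $n$ and $n\log n$ remains open. Our size range is smaller than that of [4], but includes all polynomial sizes.

Counting tours does not prove Theorem 2, because one value of $\sigma$ may serve many tours. For example, fixing every second vertex of a cycle leaves an assignment polytope with $(n/2)!$ cycles. Likewise, the matching polytope has $n^{\Omega(n)}$ vertices but needs only $O(n)$ binary variables [4]. We prove that no small linear program inside $\mathrm{ATSP}_n$ contains $n^{(1-\alpha)n}$ cycles.

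**Theorem 3.** There is $\alpha>0$ such that the following holds for all large $n$. Let $\mathcal C$ be a set of at least $n^{(1-\alpha)n}$ directed Hamiltonian cycles on $[n]$. Let $R\supseteq\mathcal C$ be a polyhedron all of whose points are within $\ell_\infty$-distance $n^{-2}$ of $\mathrm{ATSP}_n$. Then $\mathrm{xc}(R)>2^{n^\alpha}$.

As in Fiorini et al. [5], we find a face that projects onto a correlation polytope. The difficulty is that the face must be adapted to an arbitrary family $\mathcal C$, which may contain only about an $n^{-\alpha n}$ fraction of all cycles.

Our basic gadget is a path and a vertex that can either precede or follow it. The vertex cannot do both, since that would close a subtour. Section 4 shows that high entropy forces such gadgets to exist. Sections 5 and 6 show that they can be combined within $\mathcal C$.

We use standard facts about entropy, the Sauer–Shelah lemma, and the following result.

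**Theorem A** (Braun, Fiorini, Pokutta, Steurer [1]). Suppose a polyhedron in $\mathbb R^{r\times r}$ contains $bb^T$ for all $b\in\{0,1\}^r$, and all its points $X$ satisfy $\langle2\operatorname{diag}(a)-aa^T,X\rangle\le2$ for all $a\in\{0,1\}^r$. Then its extension complexity is $2^{\Omega(r)}$.

Logarithms are natural unless a base is shown. We write $H$ for entropy and $D(\cdot\|\cdot)$ for relative entropy.

## 2. Proof of Theorem 1

We combine a circulation with logarithmic encoding (see [11]) and Miller–Tucker–Zemlin potentials [9]. Replace each edge by two opposite arcs and fix a root $o$. For each $v\ne o$, give the neighbours $u$ of $v$ distinct codes $c_v(u)\in\{0,1\}^{\lceil\log_2\deg v\rceil}$. Consider the system
$$
\begin{aligned}
&x_{\{u,v\}}=f_{uv}+f_{vu},\qquad 0\le a\le f\le1,\qquad f\text{ is a circulation},\\
&\textstyle\sum_u a_{vu}=1,\qquad \sum_u a_{vu}c_v(u)=z_v\qquad(v\ne o),\\
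&a_{ou}=0\quad(ou\text{ an arc}),\qquad p_v\ge p_u+1-n(1-a_{vu})\quad(vu\text{ an arc}).
\end{aligned}
$$
Only the vectors $z_v$ are required to be integral. By concavity of the logarithm, they have at most $n(1+\log_2(2|E|/n))$ coordinates in total.

A vertex of a cube is not a convex combination of other vertices, so integrality of $z$ forces integrality of $a$. The potentials $p$ exclude directed cycles in $a$. Hence $a$ is a spanning arborescence directed towards $o$. By flow integrality, $f$ is a convex combination of integral circulations between $a$ and $1$. Each of these gives a tour.

Conversely, given a tour, orient each doubled edge both ways and give the single edges an Eulerian orientation. The result is a strongly connected $0/1$ circulation $f$, so it contains a spanning arborescence $a$ towards $o$. Take $p_v$ to be the depth of $v$.

For the second statement, let $k=\lceil\log_2\mathrm{st}(G)\rceil$. Then $k<|E|$, since $\mathrm{st}(G)\le\binom{|E|}{n-1}\le2^{|E|-1}$. Deletion–contraction and the matrix-tree theorem give a polynomial-time surjection from $\{0,1\}^k$ onto the arborescences. Compute $a$ from $k$ binary variables by a polynomial-size circuit of AND and NOT gates. Each gate is a continuous variable, whose value is forced by linear constraints when its inputs are $0/1$. Keep the first line of the system. ∎

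## 3. Theorem 3 implies Theorem 2

A formulation of $P$ gives a formulation of any face of $P$, by adding an equation, and of any affine image of $P$. The size does not increase and $\sigma$ is unchanged. Also, every vertex of $P$ is the image of a feasible point.

$\mathrm{TSP}_d$ is the face of $\mathrm{GTSP}(K_d)$ on which all degrees are 2. For $m=\lfloor d/3\rfloor$, the polytope $\mathrm{ATSP}_m$ is isomorphic to a face of $\mathrm{TSP}_d$. To see this, replace each vertex $v$ by a path on at least three vertices from $v^-$ to $v^+$, replace each arc $uv$ by the edge $u^+v^-$, and forbid all other edges. Finally, the glued graph has $\mathrm{GTSP}(G)=\mathrm{GTSP}(K_d)^b$. So it suffices to treat $\mathrm{ATSP}$ and its powers, and then take $c$ small.

**Part (a) and the last statement.** Take a formulation of $(\mathrm{ATSP}_m)^b$ of size at most $2^{m^\alpha}$ in which $\sigma$ takes $N$ values on feasible points. For some such value $z$, the polyhedron $\pi(Q\cap\sigma^{-1}(z))$ contains at least $((m-1)!)^b/N$ vertices. Its projection to one of the $b$ factors therefore contains at least $(m-1)!/N^{1/b}$ cycles. This projection lies in $\mathrm{ATSP}_m$, so Theorem 3 gives $N^{1/b}\ge m^{(\alpha-o(1))m}$.

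**Part (b).** We pass to an approximate linear formulation, as in [4]. Here a congruence argument, in the spirit of the midpoint lemma of [8], is enough.

Take a formulation of $\mathrm{ATSP}_n$ of size at most $2^{n^\alpha}$ with $k\le n$. Put $q=n^4$ and $\varepsilon=n^{-3}$. Choose a feasible lift of each cycle. There is a set $\mathcal C$ of at least $(n-1)!/q^k$ cycles whose lifts have congruent $\sigma$-values modulo $q$. Let $A$ be the affine hull of these values. Choose lifts $\xi_0,\dots,\xi_e$ of cycles in $\mathcal C$, with $e\le k$, whose values $z_i=\sigma(\xi_i)$ affinely span $A$. Put $R=\pi(Q\cap\sigma^{-1}(A))$, so $R\supseteq\mathcal C$.

Let $\xi\in Q$ satisfy $\sigma(\xi)=z_0+\sum_{i\ge1}\lambda_i(z_i-z_0)$. Choose $\beta_i\in[0,1/q)$ with $(1-\varepsilon)\lambda_i+\beta_i\in\frac1q\mathbb Z$. Then $\sum\beta_i\le\varepsilon$, so
$$\xi'=(1-\varepsilon)\xi+\sum_{i\ge1}\beta_i\xi_i+\Big(\varepsilon-\sum_{i\ge1}\beta_i\Big)\xi_0$$
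lies in $Q$. Since $z_i-z_0\in q\mathbb Z^k$, the vector $\sigma(\xi')$ is integral. Hence $(1-\varepsilon)\pi(\xi)+\varepsilon p\in\mathrm{ATSP}_n$ for some $p\in\mathrm{ATSP}_n$. So $\pi(\xi)$ is within distance $\varepsilon/(1-\varepsilon)\le n^{-2}$ of $\mathrm{ATSP}_n$.

Theorem 3 now gives $(n-1)!/n^{4k}<n^{(1-\alpha)n}$. Thus $k\ge(\alpha/4-o(1))n$. ∎

## 4. Letters that can both precede and follow a word

Let $(X_i)_{i\in\mathbb Z}$ be a stationary process on a finite alphabet $\Sigma$. Put $h_\ell=H(X_{\ell+1}\mid X_1,\dots,X_\ell)$, which is nonincreasing in $\ell$.

For a word $W$ of length $\ell$ and positive probability, let $\mathrm{Prev}(\cdot|W)$ and $\mathrm{Next}(\cdot|W)$ be the laws of $X_0$ and $X_{\ell+1}$ given $X_1\cdots X_\ell=W$. For a constant $\theta>0$ define
$$\Gamma(W)=\Big\{U\in\Sigma:\ \mathrm{Prev}(U|W)\ge\tfrac{\theta}{|\Sigma|},\ \ \mathrm{Next}(U|W)\ge\tfrac{\theta}{|\Sigma|}\Big\},\qquad\gamma_\ell=\frac{\mathbb E|\Gamma(X_1\cdots X_\ell)|}{|\Sigma|}.$$

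**Lemma 4.** There are absolute constants $\theta,C>0$ with the following property. Suppose $\Delta\ge1$, $T\ge e^{C\Delta}$ is an integer, and $h_T\ge\log|\Sigma|-\Delta$. Then some $1\le\ell<T$ satisfies
$$\gamma_\ell\ge e^{-C\Delta}\qquad\text{and}\qquad h_\ell-h_{\ell+1}\le T^{-1/4}.$$

**Proof.** Put $K=\lceil e^{200}\rceil$, $\theta=1/(40K)$ and $\delta=10^{-6}K^{-2}$. Take $C$ large in terms of these.

For an interval $J$ and $p\in J$, let $f_p^J$ be the conditional law of $X_p$ given $(X_q:q\in J,\ q<p)$. This is a random probability vector on $\Sigma$. Let $F^J$ be its average over $p\in J$.

For a length $L$, split $I=[KL]$ into consecutive blocks $I_1,\dots,I_K$ of length $L$. Put
$$F_i=F^{I_i},\qquad\tilde F_i=\frac1L\sum_{p\in I_i}f_p^I.$$
Thus $F^I$ is the average of the $\tilde F_i$. With $H_L=H(X_1,\dots,X_L)$, define the nonnegative numbers
$$\varepsilon(L)=\frac{H_L}L-\frac{H_{KL}}{KL}=\frac1{KL}\sum_i\sum_{p\in I_i}\mathbb E\,D(f_p^I\|f_p^{I_i}),$$
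$$\iota^+(L)=\mathbb E\Big[H(F^I)-\frac1K\sum_iH(\tilde F_i)\Big].$$
Define $b_p^J,B_i,\tilde B_i,\iota^-(L)$ in the same way, conditioning on later letters instead of earlier ones. The value of $\varepsilon(L)$ is the same in both directions. So each forward estimate below also holds backwards.

**Step 1: choosing a scale.** We claim that
$$\iota^+(L)\le\mathbb EH(F^{[KL]})-\mathbb EH(F^{[L]})+2\varepsilon(L)+2.\tag{1}$$

Fix a block $I_i$. For $p\in I_i$ write $f_p=f_p^{I_i}$, $f'_p=f_p^I$ and $S_p=\sum_{q\in I_i,\,q\le p}f_q$. Put $S=LF_i$ and $S'=L\tilde F_i$. Almost surely $f_p'(U)>0$ implies $f_p(U)>0$, and we omit terms of zero weight. We have
$$\sum_US'(U)\log S'(U)=\sum_{p,U}f'_p(U)\log S_p(U)+\sum_{p,U}f'_p(U)\log\frac{S'(U)}{S_p(U)}.$$

The vector $S_p$ is determined by the letters of $I_i$ before $p$. So the first sum on the right has expectation
$$\sum_p\mathbb E\log S_p(X_p)=\mathbb E\sum_{p,U}f_p(U)\log S_p(U)\le\mathbb E\sum_US(U)\log S(U).$$

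By Jensen's inequality with weights $f'_p(U)/L$, the second sum is at most
$$2\sum_pD(f'_p\|f_p)+2L\log\Big(\frac1L\sum_{p,U}f_p(U)\sqrt{S'(U)/S_p(U)}\Big).$$
Now $\sum_pf_p(U)/\sqrt{S_p(U)}\le2\sqrt{S(U)}$ and $\sum_U\sqrt{S(U)S'(U)}\le L$. So the argument of the logarithm is at most 2. It follows that
$$\mathbb EH(\tilde F_i)\ge\mathbb EH(F_i)-\frac2L\sum_p\mathbb ED(f'_p\|f_p)-2.$$
Averaging over $i$ proves (1).

Let $L$ range over the powers of $K$ in $[\sqrt T,T/K]$. For large $C$ their number $N$ is at least $\Delta/\delta$. For every $L\le T$, both $H_L/L$ and $\mathbb EH(F^{[L]})$ lie in $[\log|\Sigma|-\Delta,\log|\Sigma|]$. Telescoping gives $\sum\varepsilon(L)\le\Delta$ and $\sum\iota^\pm(L)\le3\Delta+2N$. Hence some $L$ in this range has
$$\iota^++\iota^-+\varepsilon/\delta\le6.$$
Fix this $L$. By Pinsker's inequality,
$$\mathbb E\sum_i\|\tilde F_i-F_i\|_1\le K\sqrt{2\varepsilon}\le0.01.\tag{2}$$

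**Step 2: choosing a block.** Given the process, draw $i$ uniformly from $[K]$ and draw $U$ from $\tilde F_i$. The mutual information of $i$ and $U$ has expectation $\iota^+\le6$. The best probability of guessing $i$ from $U$ is $K^{-1}\sum_U\max_i\tilde F_i(U)$. By Fano's inequality its expectation is at most $7/\log K\le0.035$. With (2), this gives
$$\mathbb E\,\frac1K\sum_U\max_iF_i(U)\le0.04.$$

Nonnegative numbers $a_1,\dots,a_K$ satisfy $\sum_i(a_i-\sum_{j>i}a_j)^+\le\max_ia_i$. Indeed, if the first positive term has index $i_0$, then the whole sum is at most $a_{i_0}$. Put
$$r_i^+=\sum_U\Big(F_i(U)-\sum_{j>i}F_j(U)\Big)^+,\qquad r_i^-=\sum_U\Big(B_i(U)-\sum_{j<i}B_j(U)\Big)^+.$$
The averages over $i$ of $\mathbb Er_i^+$ and of $\mathbb Er_i^-$ are each at most $0.04$. Fix $i$ with $\mathbb E(r_i^++r_i^-)\le0.08$.

**Step 3: forward and backward predictions overlap.** Put
$$B=\sum_{j<i}B_j,\qquad F=\sum_{j>i}F_j,\qquad Z=\{U:B(U)\le F(U)\}.$$
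Then
$$\sum_U\min(B(U),F(U))=B(Z)+F(\Sigma\setminus Z)\ge1+B_i(Z)-F_i(Z)-r_i^+-r_i^-.\tag{3}$$

The set $Z$ is determined by the blocks other than $I_i$. Its mutual information with the letters of $I_i$ is therefore at most $KH_L-H_{KL}=KL\varepsilon$.

Let $e$ be the empirical distribution of the letters of $I_i$. For a *fixed* set $Z_0$, the quantity $L(e(Z_0)-F_i(Z_0))$ is a sum of $L$ martingale differences, each with conditional range of length at most 1. Hoeffding's lemma gives, for all real $\lambda$,
$$\log\mathbb E\exp\big(\lambda L(e(Z_0)-F_i(Z_0))\big)\le\lambda^2L/8.$$
Apply the entropy inequality $\mathbb E_\mu g\le D(\mu\|\mu')+\log\mathbb E_{\mu'}\exp g$, where $\mu$ is the joint law of $Z$ and the block and $\mu'$ is the product of its marginals. We obtain
$$\lambda\,\mathbb E[e(Z)-F_i(Z)]\le K\varepsilon+\lambda^2/8.$$
Taking $\lambda=\pm1/10$ gives $|\mathbb E[e(Z)-F_i(Z)]|\le0.02$. The same holds for $B_i$. So (3) yields
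$$\mathbb E\sum_U\min(B(U),F(U))\ge0.88.\tag{4}$$

**Step 4: passing to single positions.** Put $\Lambda=\exp((\Delta+1)/\theta)$. For $q\in I$ let $\Phi_q$ be the set of letters $U$ such that
$$f_q^I(U)\le\Lambda/|\Sigma|\qquad\text{and}\qquad f_q^{[p,q]}(U)\ge\theta/|\Sigma|\quad\text{for all }1\le p\le q.$$
Define $\Psi_p$ symmetrically from the backward laws. We claim that $\Pr(X_q\notin\Phi_q)\le2\theta$.

For the first condition, $\log(|\Sigma|f_q^I(X_q))$ has mean at most $\Delta$, and its negative part has mean at most 1. By Markov's inequality it exceeds $\log\Lambda$ with probability at most $\theta$.

For the second condition, fix $U$ and reveal $X_{q-1},X_{q-2},\dots,X_1$ in turn. Stop as soon as the conditional probability of $X_q=U$ is below $\theta/|\Sigma|$. The probability that we stop and $X_q=U$ is at most $\theta/|\Sigma|$. Summing over $U$ proves the claim.

Since $\Phi_q$ is determined by $X_1,\dots,X_{q-1}$, the claim says that $\mathbb Ef_q^I(\Sigma\setminus\Phi_q)\le2\theta$.

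From now on, $p$ ranges over the positions of $I$ before $I_i$, and $q$ over those after $I_i$. Put
$$\hat B=\frac1L\sum_pb_p^I\mathbf 1_{\Psi_p},\qquad\hat F=\frac1L\sum_qf_q^I\mathbf 1_{\Phi_q}.$$
By (2), $\mathbb E\|\hat F-F\|_1\le0.01+2K\theta=0.06$, and likewise for $\hat B$. So (4) gives $\mathbb E\sum_U\min(\hat B(U),\hat F(U))\ge1/2$.

By definition $\Psi_p\cap\Phi_q\subseteq\Gamma(X_{p+1}\cdots X_{q-1})$. The Cauchy–Schwarz inequality now gives
$$\frac14\le|\Sigma|\,\mathbb E\sum_U\hat B(U)\hat F(U)\le\frac{\Lambda^2}{L^2}\sum_{p,q}\gamma_{q-p-1}\le\frac{K\Lambda^2}L\sum_{\ell=L}^{KL-1}\gamma_\ell.$$

At most $\Delta T^{1/4}$ values $\ell<T$ have $h_\ell-h_{\ell+1}>T^{-1/4}$. Since $L\ge\sqrt T$ and $C$ is large, this number is at most $L/(8K\Lambda^2)$. As $\gamma_\ell\le1$, one of the other values of $\ell$ in the sum has $\gamma_\ell\ge1/(8K^2\Lambda^2)\ge e^{-C\Delta}$. ∎

## 5. A distribution with stable local statistics

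We begin the proof of Theorem 3. Throughout, $\alpha$ is a sufficiently small absolute constant and $n$ is large. Put $T=\lfloor n^{1/10}\rfloor$ and $M=2T+2$.

A cycle *contains* a word over $[n]$ if it visits the letters of the word consecutively and in order. Given a distribution $\nu$ on cycles, draw a cycle from $\nu$ and read it from a uniformly random vertex. Let $\nu_j$ be the law of the first $j$ letters.

The next lemma is a variational relative of correlation rounding (see [10]).

**Lemma 5.** There is a distribution $\nu$ on $\mathcal C$ with $H(\nu)\ge\log|\mathcal C|-\sqrt n\,M\log n$ such that
$$D(\nu'_j\|\nu_j)\le D(\nu'\|\nu)/\sqrt n$$
for all $j\le M$ and all distributions $\nu'$ on the support of $\nu$.

**Proof.** Let $\nu$ maximize $\mathcal J(\nu)=H(\nu)-\sqrt n\,H(\nu_M)$ over distributions on $\mathcal C$. Comparison with the uniform distribution gives the entropy bound.

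For $x$ in the support of $\nu$, let $\varphi(x)$ be the average of $-\log\nu_M(\omega)$ over the $n$ words $\omega$ of length $M$ in $x$. For $\nu'$ on this support, put $\mathcal L(\nu')=H(\nu')-\sqrt n\,\mathbb E_{\nu'}\varphi$. Then
$$\mathcal L(\nu')+\sqrt n\,D(\nu'_M\|\nu_M)=\mathcal J(\nu')\le\mathcal J(\nu)=\mathcal L(\nu).$$
So $\nu$ maximizes $\mathcal L$. By the Gibbs variational principle, $\nu$ is proportional to $\exp(-\sqrt n\,\varphi)$ on its support, and $\mathcal L(\nu)-\mathcal L(\nu')=D(\nu'\|\nu)$. This proves the case $j=M$. The other cases follow by data processing. ∎

Fix this $\nu$. Let $\mathcal E$ be a set of cycles with $\nu(\mathcal E)>0$. Call a word $\omega$ *bad for* $\mathcal E$ if
$$\nu\{x\in\mathcal E:x\text{ contains }\omega\}<\nu(\mathcal E)/(2n^M).$$
For $j\le M$ we have
$$\nu_j(\text{words bad for }\mathcal E)\le\log(2/\nu(\mathcal E))/\sqrt n.\tag{5}$$
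To see this, delete from $\mathcal E$ all cycles that contain a bad word of length $j$. At least half of its measure remains. Let $\nu'$ be $\nu$ conditioned on the remainder, so $D(\nu'\|\nu)\le\log(2/\nu(\mathcal E))$. Since $\nu'_j$ vanishes on bad words, $D(\nu'_j\|\nu_j)\ge-\log(1-\nu_j(\text{bad}))\ge\nu_j(\text{bad})$. Now apply Lemma 5.

Reading a $\nu$-random cycle periodically from a uniformly random vertex gives a stationary process $(Y_i)$. We have
$$H(\nu)\le H(Y_1,\dots,Y_n)\le M\log n+nH(Y_{M+1}\mid Y_1,\dots,Y_M).$$
So the last conditional entropy is at least $(1-2\alpha)\log n$. Hence the process of pairs $X_i=(Y_{2i-1},Y_{2i})$ on $\Sigma=[n]^2$ satisfies the hypotheses of Lemma 4 with $\Delta=4\alpha\log n$.

Let $\ell$ be given by that lemma. Let $W=X_1\cdots X_\ell$, viewed as a word of $2\ell$ vertices. Its letters are distinct, and each is uniform on $[n]$. The sets $\Gamma(W)\subseteq[n]^2$ satisfy
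$$\mathbb E|\Gamma(W)|/n^2\ge n^{-4C\alpha}.\tag{6}$$
Call a word $UWU'$ *admissible* if $U,U'\in\Gamma(W)$. Its length is $2\ell+4\le M$.

**Lemma 6.** Suppose $\nu(\mathcal E)\ge\exp(-n^{1/4})$. Let $U,U'$ be uniform on $[n]^2$, with $U,W,U'$ independent. Then $UWU'$ is both admissible and bad for $\mathcal E$ with probability at most $n^{-1/100}$.

**Proof.** Consider the distribution $\rho(UWU')=\nu_{2\ell}(W)\,\mathrm{Prev}(U|W)\,\mathrm{Next}(U'|W)$. By the definition of $\Gamma$, the probability in question is at most $\theta^{-2}\rho(\text{bad})$. Also,
$$D(\nu_{2\ell+4}\|\rho)=h_\ell-h_{\ell+1}\le T^{-1/4}.$$
By Pinsker's inequality and (5), $\rho(\text{bad})\le T^{-1/8}+2n^{-1/4}=O(n^{-1/80})$. ∎

## 6. Embedding switches

### An abstract system

A *switch* $j$ has three *ports* $a_j,v_j,w_j$, one of each of three types. Different switches may share a port of the same type. A *pattern* gives each switch a state $y_j\in\{0,1\}$. In state 1 the switch *uses* $a_j$ and $v_j$. In state 0 it uses $w_j$. A pattern is *valid* if every shared port is used exactly once. In particular, a valid pattern uses no port twice.

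**Lemma 7.** For $r\ge3$ there is a system of $6r(r-1)$ switches, with each port in at most three switches, whose valid patterns correspond bijectively to the vectors $b\in\{0,1\}^r$. For all $i\le j$, some switch has state $b_ib_j$ in every valid pattern.

**Proof.** View a switch as an edge joining its $a$-port to its $v$-port in a bipartite graph. Two switches that share a $w$-port only with each other must have opposite states.

For each $i\in[r]$ take a cycle of length $2(r-1)$. In a valid pattern its edges have alternating states, which we call $b_i$ and $1-b_i$.

For each pair $i<j$ take a new $K_{2,2}$ with $a$-ports $A_0,A_1$, $v$-ports $V_0,V_1$ and edges $e_{pq}=A_pV_q$. Attach a pendant edge to each of its four vertices.

- The pendant edge at $A_p$ shares its $w$-port with an edge of cycle $i$ whose state is $\mathbf 1[b_i=p]$.
- The pendant edge at $V_q$ shares its $w$-port with an edge of cycle $j$ whose state is $\mathbf 1[b_j=q]$.

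Each cycle edge is paired in this way exactly once. All remaining $w$-ports are private.

The conditions at $A_p$ and $V_q$ become $\sum_qy(e_{pq})=\mathbf 1[b_i=p]$ and $\sum_py(e_{pq})=\mathbf 1[b_j=q]$. Their only $0/1$ solution is $y(e_{pq})=\mathbf 1[b_i=p,\ b_j=q]$. The number of switches is $2r(r-1)+8\binom r2$. ∎

Use this system with $r=\lceil n^{2\alpha}\rceil$. It has $t\le n^{5\alpha}$ switches.

### Realizing the system in $\mathcal C$

A *core* is a tuple $\kappa=(W,s,u,z)$, where $W$ is a word in the support of $\nu_{2\ell}$ and $s,u,z\in[n]$. An *embedding* assigns a vertex to each port and a core $\kappa_j$ to each switch. We also write $a_j,v_j,w_j$ for the vertices assigned to the ports. Switch $j$ then has one word for each state:
$$\omega_j^1=a_j\,u_j\,W_j\,s_j\,v_j,\qquad\omega_j^0=z_j\,w_j\,W_j\,s_j\,u_j.$$
A pattern $y$ is *realized* if some cycle of $\mathcal C$ contains all the words $\omega_j^{y_j}$.

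**Lemma 8.** There is an embedding in which all vertices of all cores and ports are distinct, and at least half of the $2^r$ valid patterns are realized.

**Proof.** In the *base law* of a core, $W\sim\nu_{2\ell}$ and $s,u,z$ are uniform, all independently. The base law of a port is uniform on $[n]$. For a core $\kappa$ let
$$N(\kappa)=\{(a,v,w)\in[n]^3:\ (a,u),\,(s,v),\,(z,w),\,(s,u)\in\Gamma(W)\}.$$
This is a Cartesian product of three sets. If $(a_j,v_j,w_j)\in N(\kappa_j)$, then both words of switch $j$ are admissible.

View $\Gamma=\Gamma(W)$ as a digraph with out-degrees $d^+$ and in-degrees $d^-$. The number of tuples $(a,u,s,v)$ with $(a,u),(s,u),(s,v)\in\Gamma$ is
$$\sum_{(s,u)\in\Gamma}d^+(s)\,d^-(u)\ge|\Gamma|^3/n^2.$$
This follows from Hölder's inequality, because the sums of $1/d^+(s)$ and of $1/d^-(u)$ over $\Gamma$ are each at most $n$. With (6) and convexity, we get
$$\mathbb E|N(\kappa)|/n^3\ge\mathbb E(|\Gamma|/n^2)^4\ge\beta:=n^{-16C\alpha}.$$

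Next we use dependent random choice (see [6]). Put $\tau=\beta/(20t)$, so $1/\tau=n^{O(\alpha)}$. Call a triple *rare* if it lies in $N(\kappa)$ with probability less than $\tau$. The expected number of rare triples in $N(\kappa)$ is at most $\tau n^3$. So some core $\kappa^*$ satisfies
$$|N(\kappa^*)|-10t\cdot\#\{\text{rare triples in }N(\kappa^*)\}\ge\beta n^3/2.$$
Each of the three factors of $N(\kappa^*)$ thus has at least $\beta n/2$ elements. At most a fraction $1/(10t)$ of its triples are rare.

Choose a random embedding as follows.

1. Give each port, independently, a uniform vertex from the factor of $N(\kappa^*)$ of its type.
2. Given the ports, draw the cores independently. Draw $\kappa_j$ from the base law conditioned on $(a_j,v_j,w_j)\in N(\kappa_j)$. If this triple is rare, use the unconditioned base law.

Relative to the product of the base laws, this distribution has a density with one factor for each port and one for each core. Every factor is at most $1/\tau$.

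*Rare triples.* Each switch has a uniform triple in $N(\kappa^*)$. So with probability at least $9/10$ no switch has a rare triple. In that case all the words are admissible.

*Collisions.* The joint law of any two cores or ports has density at most $\tau^{-2}$. Under the product of the base laws, any two of the at most $t(2T+6)$ chosen letters coincide with probability at most $1/n$. So a collision has probability $O(t^2T^2\tau^{-2}/n)=o(1)$.

*Realizing a pattern.* Fix a valid pattern $y$ and write $\omega_j=\omega_j^{y_j}$. Let $\mathcal E_j$ be the set of cycles in $\mathcal C$ that contain $\omega_1,\dots,\omega_j$. Say that step $j$ *fails* if $\nu(\mathcal E_{j-1})\ge\exp(-n^{1/4})$ and $\omega_j$ is both admissible and bad for $\mathcal E_{j-1}$.

Consider the three ports of switch $j$, and the cores of the at most seven switches that have one of these ports. Delete the corresponding factors from the density. What remains is a probability law under which these objects have their base laws and are independent of each other and of everything else. The original law is at most $\tau^{-10}$ times the new one.

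Under the new law, condition on everything except $\kappa_j$ and the ports that $j$ uses in state $y_j$. Since $y$ is valid, no other switch uses these ports. So $\mathcal E_{j-1}$ is now fixed, while $\omega_j$ is distributed as $UWU'$ in Lemma 6. Hence, under the original law, step $j$ fails with probability at most $\tau^{-10}n^{-1/100}$.

For small $\alpha$ we have $t\tau^{-10}n^{-1/100}=o(1)$. By Markov's inequality, with probability $1-o(1)$ at least half of the valid patterns have no failing step. Fix such an embedding that also has no rare triple and no collision. For a pattern with no failing step, induction on $j$ gives
$$\nu(\mathcal E_j)\ge(2n^M)^{-j}\ge\exp(-n^{1/4})\qquad(0\le j\le t).$$
So $\mathcal E_t$ is nonempty, and the pattern is realized. ∎

## 7. End of the proof of Theorem 3

Fix the embedding of Lemma 8. Let $g_j$ be the first vertex of $W_j$, and write $x(p,q)$ for the variable of the arc $pq$. We impose two groups of equations.

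**Group 1.** For each switch $j$, every arc of the path $W_js_j$ has value 1, and
$$x(u_j,g_j)+x(w_j,g_j)=1,\qquad x(a_j,u_j)+x(s_j,u_j)=1,\qquad x(s_j,u_j)+x(s_j,v_j)=1.$$
For each shared port we also impose, according to its type,
$$\sum_jx(a_j,u_j)=1,\qquad\sum_jx(s_j,v_j)=1\qquad\text{or}\qquad\sum_jx(w_j,g_j)=1,$$
where the sum is over the switches that have this port.

**Group 2.** For each switch $j$,
$$x(u_j,g_j)+x(s_j,u_j)=1.$$

Suppose a Hamiltonian cycle satisfies both groups, and put $y_j=x(u_j,g_j)$. Then $x(a_j,u_j)=x(s_j,v_j)=y_j$ and $x(w_j,g_j)=1-y_j$. So $y$ is a valid pattern. Conversely, a cycle that realizes a valid pattern $y$ satisfies both groups and has $x(u_j,g_j)=y_j$.

Let $\psi_1$ and $\psi_2$ be the sums of (right side minus left side) over the two groups, and put $\psi=(t+1)\psi_1+\psi_2$. On a Hamiltonian cycle:

- Every term of $\psi_1$ is a nonnegative integer, since each left side sums distinct arcs with a common head or a common tail.
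- We have $\psi_2\ge-t$.
- If $\psi_1=0$, then every term of $\psi_2$ is nonnegative. Otherwise $u_jW_js_ju_j$ would be a subtour.

Thus $\psi=0$ on the cycles that satisfy both groups, and $\psi\ge1$ on all other cycles. The coefficients of $\psi$ have $\ell_1$-norm $O(t^2T)\le n$.

At least $2^{r-1}$ vectors $b\in\{0,1\}^r$ have realized patterns. By the Sauer–Shelah lemma, there is a set $S$ of $\lfloor r/2\rfloor$ coordinates on which these vectors take all possible values. Let $\lambda(x)$ be the symmetric $S\times S$ matrix whose $(i,i')$ entry is $x(u_j,g_j)$, where $j$ is a switch with state $b_ib_{i'}$ from Lemma 7. The map $\lambda$ is linear.

Let $R'$ be the set of points of $R$ that satisfy both groups of equations. Then $\mathrm{xc}(\lambda(R'))\le\mathrm{xc}(R)$, and $\lambda(R')$ contains $bb^T$ for all $b\in\{0,1\}^S$.

It remains to check the inequalities of Theorem A. For $a\in\{0,1\}^S$ put
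$$\phi_a(x)=\langle2\operatorname{diag}(a)-aa^T,\lambda(x)\rangle.$$
The coefficients of $\phi_a$ have $\ell_1$-norm at most $r^2$. On a cycle with $\psi=0$ we have $\lambda(x)=bb^T$ for some $b\in\{0,1\}^S$, so $\phi_a=2a^Tb-(a^Tb)^2\le1$.

Let $x\in R'$, and choose $p\in\mathrm{ATSP}_n$ with $\|x-p\|_\infty\le n^{-2}$. Since $\psi(x)=0$, we have $\psi(p)\le1/n$. So when $p$ is written as a convex combination of cycles, those with $\psi\ne0$ have total weight at most $1/n$. Therefore
$$\phi_a(x)\le1+\frac{r^2}n+\frac{r^2}{n^2}\le2.$$

Theorem A gives $\mathrm{xc}(R)\ge2^{\Omega(r)}=2^{\Omega(n^{2\alpha})}$, which exceeds $2^{n^\alpha}$ for large $n$. This proves Theorem 3, and with it Theorem 2. ∎
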